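\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\proofname}{{\bf Proof}}

\newcommand{\Ri}{\mathbb{R}}
\newcommand{\Ci}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gota}{\mathfrak{a}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\RRe}{Re}

\begin{document}

\begin{center}
{\Large\bf A short proof of strict positivity for holomorphic \\[5pt]
semigroups and for the principal Robin eigenfunction} \\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Arendt, ter Elst and Gl\"uck proved that a positive irreducible holomorphic
semigroup which maps $L_p(\Omega)$ into continuous functions is positivity
improving at every point where it does not vanish identically.
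We give a direct proof in a few lines, which bypasses the Majewski--Robinson
theorem and needs no approximation argument.
We also reprove, in full generality, their main application to Robin boundary
conditions on Lipschitz domains.
Here the lower bound for the principal eigenfunction is obtained from a single
test function.
\end{abstract}

\section{Introduction} \label{S1}

For elliptic and parabolic equations in divergence form, Hilbert space methods
often show that a solution is strictly positive almost everywhere.
It is a more delicate matter to exclude a zero at a given point, in particular at
a point of a rough boundary.

A typical example is an elliptic operator $A$ with bounded real measurable
coefficients and Robin boundary conditions on a bounded Lipschitz domain~$\Omega$.
Let $S$ be the semigroup generated by $-A$.
Arendt, ter Elst and Gl\"uck \cite[Theorem~4.5]{AEG} showed that $S_t u$ has no
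zero in $\overline\Omega$ if $t>0$, $u \geq 0$ and $u \neq 0$, and that the same is
true for the principal eigenfunction.
They deduced this from their main abstract theorem \cite[Theorem~3.1]{AEG}, which
concerns the point values of a positive irreducible holomorphic semigroup on
$L_p(\Omega)$ and which also drives their results on Dirichlet and mixed boundary
conditions.
We reprove both theorems, without any additional hypothesis, as
Theorems~\ref{tabstract} and~\ref{trobin}.

The proof of the abstract theorem in \cite{AEG} has two layers.
The first is the theorem of Majewski--Robinson \cite{MR}, which gives $S_t u>0$
almost everywhere; earlier versions are due to Simon \cite{Sim} and
Kishimoto--Robinson \cite{KR}.
The shortest proofs of it known to us are in \cite[Theorem~C-III.3.2(b)]{Nag} and
in the appendix of Gerlach \cite{Ger}, where the argument is credited to Gl\"uck.
One selects times $t_n \downarrow 0$ with $\sum_n \|S_{t_n}u-u\|<\infty$, builds
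minorants of the $S_{t_n}u$ from the tails of a series, applies the identity
theorem to each minorant and passes to the limit.
The second layer is another approximation, by truncated functions, which leads
from almost every point to the given point.

Our observation is that the continuity hypothesis makes both constructions
unnecessary.
A non-zero continuous solution is bounded below on some small space-time cylinder
$[a,b]\times K$ with $b<t$.
Therefore
\begin{equation}
(S_t u)(x) \geq c \, (S_{t-s}\one_K)(x) \qquad \mbox{for all } s \in [a,b].
\label{ekey}
\end{equation}
The right hand side is analytic in $s$, and irreducibility prevents it from
vanishing identically.
That is the whole argument.
The idea of combining a common minorant with the identity theorem comes from the
papers just cited, and \eqref{ekey} is a relative of the Chapman--Kolmogorov
inequality used in L\'evy's theorem on Markov chains (see \cite{Ger}).

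For the Robin problem one has to verify irreducibility and to rule out that the
semigroup vanishes identically at some boundary point.
In \cite{AEG} the former is taken from \cite{Ouh}, and the latter from the
theorem that $S$ is strongly continuous on $C(\overline\Omega)$.
We quote neither result.
Both properties follow from an elementary lower bound for supersolutions,
Proposition~\ref{plower}, which by itself gives the lower bound for the
eigenfunction.
Such bounds are known in various settings, see Bass--Burdzy--Chen \cite{BBC} and
Pinchover--Versano \cite[Section~3]{PV}.
The closest argument is that of Bucur--Giacomini--Nahon \cite[Section~2]{BGN},
who treat $p$-Laplacians on much rougher domains by truncation and a differential
inequality.
They use the coarea formula, isoperimetric inequalities and the interior strong
maximum principle.
We follow the same plan, but need only the Sobolev and trace inequalities, and we
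allow lower order and boundary coefficients of either sign.

Section~\ref{S2} fixes the terminology.
The abstract theorem is proved in Section~\ref{S3}, and Section~\ref{S4} is
devoted to Robin boundary conditions.

\section{Preliminaries: Ideals and point values} \label{S2}

Let $\Omega\subset\Ri^d$ be open and non-empty and let $p\in[1,\infty)$.
A subspace $J$ of $L_p(\Omega)$ is an {\bf ideal} if $|v|\leq|u|$ and $u\in J$
imply $v\in J$.
A $C_0$-semigroup $S$ on $L_p(\Omega)$ is {\bf positive} if $u\geq0$ implies
$S_tu\geq0$ for all $t>0$.
In that case $|S_tu|\leq S_t|u|$.
It is {\bf irreducible} if $\{0\}$ and $L_p(\Omega)$ are the only closed ideals
invariant under all~$S_t$.
If $S$ is holomorphic, then every orbit $t\mapsto S_tu$ is real analytic on
$(0,\infty)$, and we use holomorphy in this form only.

Let $\Omega\subset X\subset\overline\Omega$.
An element of $L_p(\Omega)$ has at most one representative which is the
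restriction of a function in $C(X)$.
If there is one, we regard the element as a member of $C(X)$.
Since $\Omega$ is dense in $X$, an inequality between two such elements which
holds almost everywhere on $\Omega$ holds at every point of~$X$.

Finally, recall that a positive linear map between Banach lattices is bounded
\cite[Theorem~II.5.3]{Sch}.

\section{Positivity at a single point} \label{S3}

The following is \cite[Theorem~3.1]{AEG}.

\begin{thm} \label{tabstract}
Let $\Omega\subset\Ri^d$ be open and non-empty, $p\in[1,\infty)$,
$\Omega\subset X\subset\overline\Omega$ and $x\in X$.
Consider a positive irreducible holomorphic $C_0$-semigroup $S$ on $L_p(\Omega)$
such that
\begin{itemize}
\item[\rm (I)] every $S_t$ with $t>0$ maps $L_p(\Omega)$ into $C(X)$, and
\item[\rm (II)] $(S_{t_0}w)(x)\neq0$ for some $t_0>0$ and some $w\in L_p(\Omega)$.
\end{itemize}
If $u\in L_p(\Omega)$, $u\geq0$ and $u\neq0$, then $(S_tu)(x)>0$ for every $t>0$.
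\end{thm}

\begin{proof}
If $K\subset X$ is compact and $\varepsilon>0$, then
$v\mapsto(S_\varepsilon v)|_K$ is positive, hence bounded, from $L_p(\Omega)$
into $C(K)$.
Writing $S_sv=S_\varepsilon S_{s-\varepsilon}v$ we see that
$s\mapsto(S_sv)|_K$ is real analytic from $(0,\infty)$ into $C(K)$ for all
$v\in L_p(\Omega)$.
We use this for a ball and for $\{x\}$.

The set
\[
J=\{v\in L_p(\Omega) : (S_r|v|)(x)=0 \mbox{ for all } r>0\}
\]
is a closed ideal, and it is invariant because $S_r|S_sv|\leq S_{r+s}|v|$.
By (II) it does not contain $w$.
So $J=\{0\}$.

Let $t>0$.
Choose $a\in(0,t)$ so small that $S_au\neq0$.
Then $S_au\geq2c$ on some closed ball $K\subset\Omega$ of positive radius, for
some $c>0$.
By continuity in $C(K)$ there is a $b\in(a,t)$ such that $S_su\geq c\,\one_K$ for
all $s\in[a,b]$.
Since $\one_K\notin J$, the non-negative analytic function
$r\mapsto(S_r\one_K)(x)$ is not identically zero, so it cannot vanish on all of
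$[t-b,t-a]$.
Hence for a suitable $s\in[a,b]$
\[
(S_tu)(x)=(S_{t-s}S_su)(x)\geq c\,(S_{t-s}\one_K)(x)>0. \qedhere
\]
\end{proof}

The next remark is not needed in the sequel.

\begin{remark} \label{rMR}
The same argument reproves the Majewski--Robinson theorem.
Let $S$ be a positive irreducible holomorphic $C_0$-semigroup on any Banach
lattice $E$, and let $u\in E$ and $\varphi\in E'$ be positive and non-zero.
Replace evaluation at $x$ by $\varphi$.
Then $J\neq E$ by strong continuity.
Replace $c\,\one_K$ by
\[
v=\Big(S_au-\int_a^b\Big|\frac{d}{dr}S_ru\Big|\,dr\Big)^+ .
\]
Then $S_su\geq v$ for all $s\in[a,b]$ by the fundamental theorem of calculus, and
$v\neq0$ if $b$ is close to~$a$.
As above, $\varphi(S_tu)>0$ for all $t>0$.
\end{remark}

\section{Strict positivity for Robin boundary conditions} \label{S4}

In this section $\Omega\subset\Ri^d$ is a non-empty bounded connected open set
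with Lipschitz boundary~$\Gamma$.
Let $a_{kl},b_k,c_k,c_0\in L_\infty(\Omega,\Ri)$ and
$\beta\in L_\infty(\Gamma,\Ri)$.
Suppose there is a $\mu>0$ such that
$\RRe\sum_{k,l}a_{kl}\,\xi_k\,\overline{\xi_l}\geq\mu\,|\xi|^2$ almost everywhere,
for all $\xi\in\Ci^d$.
For $u,v\in H^1(\Omega)$ set
\[
\gota(u,v)=\int_\Omega\Big(\sum_{k,l}a_{kl}\,\partial_ku\,\overline{\partial_lv}
 +\sum_k b_k\,u\,\overline{\partial_kv}
 +\sum_k c_k\,(\partial_ku)\,\overline v
 +c_0\,u\,\overline v\Big)
 +\int_\Gamma\beta\,(\Tr u)\,\overline{\Tr v}.
\]

\subsection{A lower bound for supersolutions}

We write $\|w\|_{1,1}=\|w\|_1+\|\nabla w\|_1$.
Besides the usual rules for truncations of Sobolev functions we need the trace
and Sobolev inequalities
\begin{equation}
\|\Tr w\|_{L_1(\Gamma)}+\|w\|_{d/(d-1)}\leq C\,\|w\|_{1,1}
\qquad (w\in W^{1,1}(\Omega)),
\label{esob}
\end{equation}
where $d/(d-1)=\infty$ if $d=1$; see \cite[Chapter~4]{EG}.
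The test function in the next proof is De~Giorgi's truncation, and Step~3 is the
classical device of \cite[Lemma~II.5.1]{LU}, applied to sublevel sets.

\begin{prop} \label{plower}
Let $\lambda\in\Ri$ and $u\in H^1(\Omega)$ with $u\geq0$ and $u\neq0$.
Suppose that
\[
\gota(u,v)+\lambda\,(u,v)_{L_2(\Omega)}\geq0
\]
for all $v\in H^1(\Omega)$ with $v\geq0$.
Then $u\geq\delta$ almost everywhere for some $\delta>0$.
\end{prop}

\begin{proof}
For $r>0$ put $w_r=(r-u)^+$, $m(r)=|\{u<r\}|$ and $g(r)=\int_\Omega w_r$.
We must show that $g(\delta)=0$ for some $\delta>0$.
The letters $C$ and $c$ denote strictly positive constants independent of~$r$.

\smallskip\noindent{\bf Step 1.}
Take $v=w_r$.
On $\{u<r\}$ one has $\nabla u=-\nabla w_r$ and $0\leq u,w_r\leq r$, whilst $w_r$
and $\nabla w_r$ vanish almost everywhere outside this set.
Moreover, $\Tr w_r=(r-\Tr u)^+$ and $\Tr u\geq0$.
So the principal term is at most $-\mu\,\|\nabla w_r\|_2^2$, the other integrands
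on $\Omega$ are bounded by $Cr\,(w_r+|\nabla w_r|)$, and the integrand on $\Gamma$
is bounded by $Cr\Tr w_r$.
By \eqref{esob},
\[
\|\nabla w_r\|_2^2\leq Cr\,\|w_r\|_{1,1}.
\]
The Cauchy--Schwarz and Young inequalities now give
\[
\|w_r\|_{1,1}\leq r\,m(r)+m(r)^{1/2}\,\|\nabla w_r\|_2
\leq Cr\,m(r)+\tfrac12\,\|w_r\|_{1,1}.
\]
Therefore
\begin{equation}
\|w_r\|_{1,1}\leq Cr\,m(r)
\qquad\mbox{and}\qquad
\|\nabla w_r\|_2\leq Cr .
\label{eenergy}
\end{equation}

\smallskip\noindent{\bf Step 2.}
Let $N=\{u=0\}$.
Then $w_r/r\to\one_N$ in $L_1(\Omega)$ as $r\downarrow0$.
Since $\nabla u=0$ almost everywhere on $N$, it follows from \eqref{eenergy} that
\[
\|\nabla(w_r/r)\|_1\leq C\,|\{0<u<r\}|^{1/2}\to0 .
\]
So $\one_N$ has distributional gradient zero.
As $\Omega$ is connected and $u\neq0$, the set $N$ is null.
Thus $g(r)/r\to0$ as $r\downarrow0$.

\smallskip\noindent{\bf Step 3.}
By H\"older's inequality, \eqref{esob} and \eqref{eenergy},
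\[
g(r)\leq m(r)^{1/d}\,\|w_r\|_{d/(d-1)}\leq Cr\,m(r)^{1+1/d}.
\]
With $\alpha=1/(d+1)$ this reads $g(r)^{1-\alpha}\leq Cr^{1-\alpha}\,m(r)$.
Also $g(r)=\int_0^rm(s)\,ds$, so $g$ is Lipschitz continuous with $g'=m$ almost
everywhere.
If $g(r)>0$ for all $r>0$, then $(g^\alpha)'(r)\geq c\,r^{\alpha-1}$ for almost
every~$r$.
Integration from $0$ yields $g(r)\geq c\,r$ for all $r>0$, contrary to Step~2.
\end{proof}

\subsection{The semigroup and the principal eigenfunction}

The form $\gota$ is closed and sectorial.
Denote the associated operator by $A$ and the holomorphic $C_0$-semigroup on
$L_2(\Omega)$ generated by $-A$ by~$S$.
We use two known facts.
First, $S$ is positive by the Beurling--Deny criterion \cite[Theorem~2.6]{Ouh},
since the coefficients are real and $\gota(u^+,u^-)=0$ for real
$u\in H^1(\Omega)$.
Secondly, De~Giorgi--Nash regularity gives
\begin{equation}
S_tL_2(\Omega)\subset C(\overline\Omega)\qquad\mbox{for all } t>0,
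\label{econt}
\end{equation}
see \cite[Remark~6.2]{AE} and \cite{Nit}.
As in \cite{AEG}, this is what gives a meaning to the point values below.
Neither fact contains a lower bound on $\Gamma$, as both hold for the Dirichlet
Laplacian too.

The following theorem contains \cite[Theorem~4.5]{AEG}.

\begin{thm} \label{trobin}
Under the assumptions of this section one has the following.
\begin{itemize}
\item[\rm (a)]
If $u\in L_2(\Omega)$, $u\geq0$ and $u\neq0$, then $(S_tu)(x)>0$ for all $t>0$
and $x\in\overline\Omega$.
In particular, the restriction of $S$ to $C(\overline\Omega)$ is positivity
improving and irreducible.
\item[\rm (b)]
Every eigenfunction $\psi\geq0$ of $A$, in particular the principal one, belongs
to $C(\overline\Omega)$ and satisfies $\min_{\overline\Omega}\psi>0$.
\end{itemize}
\end{thm}

\begin{proof}
`(a)'.
For large $\lambda\in\Ri$ the operator
$R=(\lambda\,I+A)^{-1}=\int_0^\infty e^{-\lambda t}S_t\,dt$ is positive and
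injective.
If $f\geq0$ and $f\neq0$, then Proposition~\ref{plower} applies to $Rf$, so $Rf$
is bounded below by a strictly positive constant.

A non-zero closed invariant ideal of $L_2(\Omega)$ contains such an $f$, hence
$Rf$, hence the dense subspace $L_\infty(\Omega)$.
So $S$ is irreducible.
Next choose $t_0>0$ with $S_{t_0}\one\neq0$.
The continuous function $S_{t_0}R\one=RS_{t_0}\one$ is bounded below by a strictly
positive constant, so Condition~(II) holds at every $x\in\overline\Omega$.
Now apply Theorem~\ref{tabstract} with $X=\overline\Omega$.
Finally, a non-zero invariant ideal of $C(\overline\Omega)$ contains a function
$S_1u$ with strictly positive minimum, so it equals $C(\overline\Omega)$.

`(b)'.
Let $A\psi=\nu\,\psi$.
Then $\nu=\gota(\psi,\psi)/\|\psi\|_2^2$ is real and $\psi=e^{\nu}S_1\psi$ is
continuous on~$\overline\Omega$.
Apply Proposition~\ref{plower} with $\lambda=-\nu$.
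\end{proof}

\begin{remark}
The existence of the principal eigenfunction is obtained in \cite{AEG} with the
help of de~Pagter's theorem, which can now be avoided as well.
The operator $R$ is compact by Rellich's theorem, and $R\one\geq\delta\,\one$ shows
that its spectral radius is strictly positive.
By the Krein--Rutman theorem, a compact positive operator on $L_2(\Omega)$ with
non-zero spectral radius has a positive eigenvector.
So there is an eigenfunction $\psi\geq0$ of $A$, say with eigenvalue $\lambda_1$.

If $A\phi=\nu\,\phi$ and $\phi\neq0$, then $|\phi|\leq C\psi$ by \eqref{econt} and
Statement~(b).
Hence $e^{-t\RRe\nu}|\phi|=|S_t\phi|\leq Ce^{-t\lambda_1}\psi$ for all $t>0$, and
so $\lambda_1=\min\RRe\sigma(A)$.
If $\nu=\lambda_1$ and $\phi$ is real, then $\max(\phi/\psi)\,\psi-\phi$ is
non-negative and has a zero in $\overline\Omega$, so it vanishes by Statement~(b).
Thus $\psi$ is unique up to a scalar.
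\end{remark}

\end{document}
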